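\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cot}{T^{*}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\graph}{\operatorname{gr}}

\begin{document}

\title[Generating functions via the Legendre transform]{Generating functions in symplectic microgeometry via the Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cattaneo, Dherin and Weinstein that every symplectic micromorphism has a global generating function, and of the equivalence theorem on which it rests. The symplectic neighborhood of a conormal bundle, previously obtained from the lagrangian embedding theorem, is written down by a Legendre transform, and the transversality arguments reduce to one identity. As an application, we obtain an integral formula for the generating function.
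\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Symplectic micromorphisms were introduced by Cattaneo, Dherin and Weinstein in \cite{CDW1}. They are germs of canonical relations around the graph of a smooth map, subject to a transversality condition which makes them always composable. The main result of \cite{CDW2} is that each of them is described by a single function germ, its global generating function.

This result is deduced there from the \textit{equivalence theorem}, which concerns a lagrangian submanifold $L\subset\Cot A$ near its intersection $C$ with the zero section. The theorem says that three conditions agree: the intersection is clean, $L$ is transverse to certain lagrangian subbundles along $C$, and $L$ is a deformation of the conormal bundle $N^{*}C$. The last condition means that $L=K(\im df)$, where $f$ is a function germ on $N^{*}C$ and $K$ is a suitable symplectic identification of $\Cot N^{*}C$ with $\Cot A$ near $N^{*}C$.

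The one deep ingredient in the proof of \cite{CDW2} is the existence of $K$. It is taken from the lagrangian embedding theorem \cite{Weinstein71}, in the refined form which prescribes a transverse lagrangian subbundle. The later treatments that we know of also obtain $K$ from an existence theorem. This is so in \cite{CDW4}, where the generating function is made to depend on an exponential map, and in Cabrera's direct argument for local symplectic groupoids \cite{Cabrera}, which applies the embedding theorem twice. The embedding theorem is in turn proved by Moser's method, or by linearizing an Euler-like vector field \cite{Meinrenken}.

In this paper, we show that this ingredient is not needed. In an ordinary tubular neighborhood of $C$, with fiber coordinates $y$ and conjugate momenta $\eta$, the function $\langle\eta,y\rangle$ is globally defined. Subtracting its differential from the Liouville form of $\Cot A$ gives the Liouville form of $\Cot N^{*}C$ exactly. Thus $K$ just exchanges $y$ and $\eta$ up to a sign, and no symplectic form has to be deformed (Lemma \ref{lem:legendre}). A second simplification concerns the linear algebra. The two implications between cleanness and transversality, and the corollary that one subbundle is as good as all of them, are proved separately in \cite{CDW2}; here they are read off from a single identity (Lemma \ref{lem:linear}). The remaining step, which writes a lagrangian graph as the image of a differential, is the usual one, and we spell it out (Lemma \ref{lem:graph}).

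We obtain the equivalence theorem (Theorem \ref{thm:equivalence}) and the global generating functions (Theorem \ref{thm:global}) for all the germs $K$ allowed in \cite{CDW2}, without any compactness assumption. Their proofs use only tubular neighborhoods, the inverse function theorem and the homotopy formula for one-forms.

The exchange of $y$ and $\eta$ is classical. It is the Legendre transform $\Cot W\simeq\Cot W^{*}$ of a vector bundle $W$, due to Tulczyjew \cite{Tulczyjew} for tangent bundles and found in general in \cite[\S5.5]{KS} and \cite{MX}; see also \cite[\S3.4]{Roytenberg}. For open subsets of $\R^{k}$, the resulting $K$ already appears as an example in \cite[\S3.1]{CDW2}. The pairing $\langle\eta,y\rangle$ serves as a generating family for $N^{*}C$ in \cite{BW,CDW4}, and formal generating functions depending on a connection occur in \cite{SV}. Our contribution is to use this transform globally, in place of the embedding theorem, in the proof of the equivalence theorem.

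\section{Clean intersections and deformations}

In this section, we recall the terminology of \cite{CDW2} and prove the equivalence theorem. No result of that paper is used.

\subsection{Definitions}

A \textbf{microfold} $[M,A]$ is the germ of a manifold $M$ around a closed submanifold $A$, its \textbf{core}. It is \textbf{symplectic} when $M$ is symplectic and $A$ is lagrangian. We identify the base of a vector bundle with its zero section, and we write $\Cot A$ also for the microfold $[\Cot A,A]$. The Liouville form of any cotangent bundle is denoted by $\theta$, and $\omega=d\theta$. At a point $a$ of the zero section, we have
\[
T_{a}\Cot A=\Cot_{a}A\oplus T_{a}A,\qquad
\omega\big((p,v),(p',v')\big)=\langle p,v'\rangle-\langle p',v\rangle .
\]

A \textbf{lagrangian submicrofold} $[L,C]$ of $[M,A]$ is the germ, around a closed submanifold $C\subset A$, of a lagrangian submanifold $L\subset M$ with $L\cap A=C$. It is \textbf{clean} if $T_{c}L\cap T_{c}A=T_{c}C$ for all $c\in C$.

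By a \textbf{complement} we mean a subbundle $W$ such that $TA_{|C}=TC\oplus W$. With its annihilator $W^{0}$, it defines a lagrangian subbundle
\[
\Lambda^{W}:=W^{0}\oplus W\subset T\Cot A_{|C}.
\]
For dimension reasons, $L$ is transverse to $\Lambda^{W}$ exactly when $T_{c}L\cap\Lambda^{W}_{c}=0$ for all $c\in C$. If this holds for every complement, $[L,C]$ is called \textbf{strongly transverse}.

\begin{defn}
A symplectomorphism germ
\[
K:\Cot N^{*}C\longrightarrow[\Cot A,N^{*}C]
\]
is \textbf{adapted} to $W$ if it is the identity on $N^{*}C$ and $TK$ maps the vertical space of $\Cot N^{*}C$ at each $c\in C$ onto $\Lambda_{c}^{W}$. It is adapted\footnote{The word is borrowed from \cite{Cabrera}; the condition is that of \cite{CDW2}.} if it is adapted to some complement.

We call $[L,C]$ a \textbf{deformation} of $N^{*}C$ if, for every adapted $K$, there is a germ around $C$ of a closed one-form $\beta$ on $N^{*}C$, vanishing at the points of $C$, such that
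\begin{equation}\label{eq:deformation}
L=K(\im\beta)\quad\textrm{near }C.
\end{equation}
In terms of the fiber translation $T_{\beta}$ by $\beta$, this reads $L=(K\circ T_{\beta}\circ K^{-1})(N^{*}C)$.
\end{defn}

We will use the \textit{inverse function theorem along $C$} in the following standard form. Let $E\to C$ be a vector bundle, let $X$ be a manifold containing $C$ as a submanifold, and let $g:X\to E$ be a smooth map which is the identity on $C$ and has invertible differential along $C$. Then $g$ is a diffeomorphism between open neighborhoods of $C$.\footnote{Here is a proof which allows $C$ to be noncompact. Choose a distance $d$ on $X$, and let $\epsilon(c)$ be the largest $r\leq1$ such that $g$ is an open embedding on the open ball $B(c,r)$. The function $\epsilon$ is positive and $1$-Lipschitz. Let $\rho:X\to C$ be $g$ followed by the bundle projection. On the open neighborhood $\{z:d(z,\rho(z))<\epsilon(\rho(z))\}$ of $C$, the map $g$ is a local diffeomorphism. It is injective there, since two points with the same image lie in the same ball $B(c,\epsilon(c))$.}

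\subsection{Equivalence theorem}

We begin with the identity which relates cleanness to transversality.

\begin{lem}\label{lem:linear}
Let $L\subset\Cot A$ be a lagrangian submanifold containing $C$. For every complement $W$ and every $c\in C$,
\[
T_{c}L\cap T_{c}A=T_{c}C\oplus\big(T_{c}L\cap\Lambda_{c}^{W}\big).
\]
\end{lem}

\begin{proof}
Since $T_{c}C\subset T_{c}L$, the left side equals $T_{c}C\oplus(T_{c}L\cap W_{c})$. Now let $(p,w)\in T_{c}L\cap\Lambda_{c}^{W}$. The covector $p$ vanishes on $W_{c}$ by definition, and on $T_{c}C$ because $T_{c}L$ is isotropic. Hence $p=0$, and $T_{c}L\cap\Lambda_{c}^{W}=T_{c}L\cap W_{c}$.
\end{proof}

The next lemma replaces the lagrangian embedding theorem.

\begin{lem}\label{lem:legendre}
For every complement $W$, there is a germ $K$ adapted to $W$.
\end{lem}

\begin{proof}
The microfold $[\Cot A,N^{*}C]$ depends only on a neighborhood of $C$ in $A$. Using a tubular neighborhood with fibers tangent to $W$, we may therefore assume that $A$ is the total space of $W$. Take vector bundle coordinates $(x,y)$ on it, with $C=\{y=0\}$, and let $(\xi,\eta)$ be the conjugate momenta. Restriction of covectors to the fibers of $W$ defines a map
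\[
\pi:\Cot A\longrightarrow W^{*}=N^{*}C,\qquad(\xi,\eta,x,y)\longmapsto(\eta,x).
\]
The pairing $\langle\eta,y\rangle$ of this restriction with the base point is independent of the coordinates, and hence so is the one-form
\begin{equation}\label{eq:lambda}
\lambda:=\theta-d\langle\eta,y\rangle=\xi\,dx-y\,d\eta .
\end{equation}
By \eqref{eq:lambda}, the value of $\lambda$ at a point $z$ is the pullback by $\pi$ of a unique covector $J(z)$ at $\pi(z)$, whose components are $(\xi,-y)$. This defines a diffeomorphism $J:\Cot A\to\Cot N^{*}C$ with $J^{*}\theta=\lambda$. Since $d\lambda=\omega$, it is symplectic.

The map $J$ sends $N^{*}C=\{\xi=0,\ y=0\}$ identically to the zero section, and it sends the fibers of $\pi$ to the cotangent fibers. At $c\in C$, the fiber of $\pi$ is tangent to the $\xi$- and $y$-directions, which span $W_{c}^{0}\oplus W_{c}$. So $K:=J^{-1}$ is adapted to $W$.
\end{proof}

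\begin{lem}\label{lem:graph}
Let $E\to C$ be a vector bundle, and let $P\subset\Cot E$ be a lagrangian submanifold which contains $C$ and is transverse to the cotangent fibers along $C$. Then there is a unique function germ $f$ on $E$ around $C$ such that $f_{|C}=0$, $df$ vanishes along $C$, and $P=\im df$ near $C$.
\end{lem}

\begin{proof}
Apply the inverse function theorem along $C$ to the projection $P\to E$. It shows that, near $C$, we have $P=\im\beta$ for a one-form $\beta$ which vanishes along $C$. We may take the domain of $\beta$ to be fiberwise star-shaped. The form $\beta$ is closed because $P$ is lagrangian. A primitive of $\beta$ which vanishes on $C$ can only be its integral along the rays,
\begin{equation}\label{eq:primitive}
f(e)=\int_{0}^{1}\langle\beta(te),e\rangle\,dt .
\end{equation}
Conversely, the homotopy formula for the maps $m_{t}(e)=te$ shows that this function satisfies $df=m_{1}^{*}\beta-m_{0}^{*}\beta=\beta$.
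\end{proof}

\begin{thm}[{\cite[\S2.2]{CDW2}}]\label{thm:equivalence}
For a lagrangian submicrofold $[L,C]$ of $\Cot A$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] it is clean;
\item[(2)] it is strongly transverse;
\item[(2$'$)] it is transverse to $\Lambda^{W}$ for some complement $W$;
\item[(3)] it is a deformation of $N^{*}C$;
\item[(3$'$)] it has the form \eqref{eq:deformation} for some adapted $K$.
\end{itemize}
Moreover, for each adapted $K$, the map $f\mapsto[K(\im df),C]$ is a bijection from the function germs on $N^{*}C$ around $C$ which vanish along $C$ together with their differentials, onto the clean lagrangian submicrofolds with core $C$.
\end{thm}

\begin{proof}
Lemma \ref{lem:linear} shows that (1), (2) and (2$'$) are equivalent. If (2) holds and $K$ is adapted, then $K^{-1}(L)$ is transverse to the cotangent fibers along $C$, and Lemma \ref{lem:graph} gives (3), with $\beta=df$ for a unique $f$ as in the statement. Lemma \ref{lem:legendre} gives (3)$\Rightarrow$(3$'$). Finally, (3$'$)$\Rightarrow$(2$'$) because the image of a one-form is transverse to the cotangent fibers.

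For the bijection, it remains to check that $L:=K(\im df)$ defines a clean lagrangian submicrofold for every such $f$. It is lagrangian, it contains $C$, and it is transverse to $\Lambda^{W}$, where $K$ is adapted to $W$. By Lemma \ref{lem:linear}, we then only need $L\cap A=C$ near $C$. The map $\pi$ in the proof of Lemma \ref{lem:legendre} has $\ker T\pi=\Lambda^{W}$ along $C$, so it is injective on $L$ near $C$ by the inverse function theorem along $C$. Since $\pi$ retracts the zero section onto $C\subset L$, a point $z\in L\cap A$ near $C$ must equal $\pi(z)\in C$.
\end{proof}

The germ $f$ is the \textbf{generating function} of $[L,C]$ associated with $K$.

\subsection{An example}

Let $g$ be a function on $A$ which vanishes on $C$ and has $C$ as a nondegenerate critical submanifold, so that $L=\im dg$ is clean. Take $K$ from Lemma \ref{lem:legendre}. On $L$ we have $\theta=dg$ and $\eta=\partial_{y}g$, so \eqref{eq:lambda} gives
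\[
f(\eta,x)=g(x,y)-\langle\eta,y\rangle,\qquad\textrm{where }\eta=\partial_{y}g(x,y).
\]
Up to sign, the generating function is thus the Legendre transform of $g$ along the fibers of the tubular neighborhood.

\section{Symplectic micromorphisms}

In this section, we apply Theorem \ref{thm:equivalence} to the graph of a smooth map $\phi:B\to A$, and we make the resulting generating function explicit.

\subsection{Global generating functions}

A \textbf{symplectic micromorphism} from $[M,A]$ to $[N,B]$ with core map $\phi$ is a lagrangian submicrofold $[V,\graph\phi]$ of $[\overline{M}\times N,A\times B]$ which is transverse along $\graph\phi$ to $TA\times Q$. Here $\overline{M}$ carries the opposite symplectic form, and $Q$ is a lagrangian subbundle of $TN_{|B}$ complementary to $TB$. The choice of $Q$ does not matter.\footnote{If $(u,q)\in TV\cap(TA\times Q)$, then orthogonality to $T\graph\phi\subset TV$ gives $q\in(TB)^{\perp}=TB$, so that $q=0$. The intersection is therefore $TV\cap(TA\times0)$ for every $Q$.}

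As in \cite{CDW2}, generating functions are defined for micromorphisms from $\Cot A$ to $\Cot B$; see Remark \ref{rem:abstract} for the passage to other microfolds. We identify $\overline{\Cot A}\times\Cot B$ with $\Cot(A\times B)$ by the \textbf{Schwartz transform}, which reverses the sign of the first covector. The conormal bundle of $\graph\phi$ then becomes the \textbf{cotangent lift}
\[
\Cot\phi=\Big\{\big((p,\phi(b)),((T_{b}\phi)^{*}p,b)\big):\ b\in B,\ p\in\Cot_{\phi(b)}A\Big\},
\]
which we identify with $\phi^{*}(\Cot A)$ through $(p,b)$. So it makes sense to speak of adapted germs
\[
K_{\phi}:\Cot\big(\phi^{*}(\Cot A)\big)\longrightarrow\big[\overline{\Cot A}\times\Cot B,\ \Cot\phi\big].
\]

\begin{thm}[{\cite[\S3.1]{CDW2}}]\label{thm:global}
The symplectic micromorphisms from $\Cot A$ to $\Cot B$ with core map $\phi$ are the clean lagrangian submicrofolds of $\Cot(A\times B)$ with core $\graph\phi$. Adapted germs $K_{\phi}$ exist, and for each of them the equation
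\[
[V]=[K_{\phi}(\im df)]
\]
defines a bijection between these micromorphisms and the function germs $f$ on $\phi^{*}(\Cot A)$ around the zero section which vanish along it together with their differentials.
\end{thm}

\begin{proof}
Along $\graph\phi$, the bundle $W=TA\times0$ is a complement to $T\graph\phi$, and $W^{0}=0\times\Cot B$. Hence $\Lambda^{W}=TA\times Q$, where $Q$ is the vertical bundle of $\Cot B$. The statement now follows from Theorem \ref{thm:equivalence} and Lemma \ref{lem:legendre}.
\end{proof}

The germ $f$ is the \textbf{global generating function} of the micromorphism associated with $K_{\phi}$. The cotangent lift corresponds to $f=0$, and the germ $K_{\phi}\circ T_{df}\circ K_{\phi}^{-1}$ deforms it into $V$.

\begin{rem}\label{rem:abstract}
Every symplectic microfold $[M,A]$ is symplectomorphic to $\Cot A$ by a germ which is the identity on $A$ \cite{Weinstein71}. The definition of a micromorphism is invariant under such germs. Once these cotangent models are chosen for $[M,A]$ and $[N,B]$, Theorem \ref{thm:global} therefore applies to all symplectic micromorphisms between them, exactly as in \cite{CDW2}. This change of model is part of the statement for abstract microfolds: when $M$ is a point, $K_{\phi}$ is itself a cotangent model of $[N,B]$. It plays no role in the proofs above.
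\end{rem}

\subsection{An integral formula and the local form}

Choose a riemannian metric on $A$. The map $(v,b)\mapsto(\exp_{\phi(b)}v,b)$ is a tubular neighborhood of $\graph\phi$ with fibers tangent to $TA\times0$, and Lemma \ref{lem:legendre} turns it into an adapted germ $K_{\phi}$. For a point $((p_{1},x_{1}),(p_{2},b))$ near the core, set
\[
v:=\exp_{\phi(b)}^{-1}(x_{1}),\qquad p:=(T_{v}\exp_{\phi(b)})^{*}p_{1}.
\]
In the notation of that lemma, $y=v$ and $\eta=-p$, the sign coming from the Schwartz transform. Near its core, a micromorphism $V$ is thus parametrized by $(p,b)\in\phi^{*}(\Cot A)$, so that $v=v(p,b)$ on $V$. By \eqref{eq:lambda} and \eqref{eq:primitive}, its global generating function is
\[
f(p,b)=\int_{0}^{1}\big\langle p,\,v(tp,b)\big\rangle\,dt .
\]

\begin{example}
Let $A\subset\R^{k}$ and $B\subset\R^{l}$ be open, with the flat metric on $A$. Then $v=x_{1}-\phi(b)$ and $p=p_{1}$, and \eqref{eq:lambda} becomes
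\[
\lambda=\big(x_{1}-\phi(b)\big)\,dp+\big(p_{2}-(T_{b}\phi)^{*}p\big)\,db .
\]
On $V$ we have $\lambda=df$. Setting $F(p,b)=\langle p,\phi(b)\rangle+f(p,b)$, we find that, near the core,
\[
V=\Big\{\big((p,\partial_{p}F(p,b)),(\partial_{b}F(p,b),b)\big)\Big\}.
\]
This is the local form theorem of \cite[\S3.2]{CDW2}.
\end{example}

\end{document}
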